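# Domination and comparison for nonlocal Isaacs equations with merely continuous drivers and without uniform integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove domination and comparison principles for degenerate parabolic Bellman and Isaacs equations with non-dominated Lévy measures. The driver and its jump weight need only be continuous in $(t,x)$, which removes two structure conditions going back to Barles, Buckdahn and Pardoux. Uniform integrability of the small jumps is never needed. Uniform integrability of the large jumps is not needed for data that are uniformly continuous in a weighted sense, and examples show that it cannot be dropped for general continuous data.

## 1. Known results and what is new

Write $\langle x\rangle=(1+|x|^2)^{1/2}$. The letter $\omega$ denotes a modulus, that is, a nondecreasing function with $\omega(0+)=0$. On $(0,T)\times\mathbb R^d$ consider

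$$
\partial_tu=\sup_\alpha\Big\{b_\alpha\!\cdot\! Du+\operatorname{tr}(\sigma_\alpha\sigma_\alpha^TD^2u)+\int(\Delta_\alpha u-j_\alpha\!\cdot\! Du)\,dm_\alpha+f_\alpha\Big(t,x,u,\sigma_\alpha^TDu,\int\gamma_\alpha\Delta_\alpha u\,dm_\alpha\Big)\Big\},\tag{1}
$$

where $\Delta_\alpha u(z)=u(t,x+j_\alpha(t,x,z))-u(t,x)$ and $\gamma_\alpha=\gamma_\alpha(t,x,z)$. Fix $p\ge1$. The basic assumptions, all uniform in $\alpha$, are the following.

- **(a)** $\int(|z|^21_{|z|\le1}+|z|^p1_{|z|>1})\,dm_\alpha\le C$.
- **(b)** $b_\alpha$, $\sigma_\alpha$ and $j_\alpha/|z|$ have linear growth in $x$, are Lipschitz in $x$, and are uniformly continuous in $t$, uniformly in the other variables.
- **(c)** $f_\alpha(t,x,r,q,w)$ is bounded on bounded sets, nonincreasing in $r$, nondecreasing in $w$, and uniformly Lipschitz in $(q,w)$. The functions $\gamma_\alpha(t,x,\cdot)\ge0$ are bounded in $L^2(m_\alpha)\cap L^\infty(m_\alpha)$.
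- **(d)** $f_\alpha$, and $\gamma_\alpha$ as a map into $L^2\cap L^\infty$, are continuous in $(t,x)$, uniformly on bounded sets of their arguments.

### Previous results

The best comparison principle I know for (1) is due to Saplaouras [16, Corollary 2.13]. It follows from his domination principle [16, Theorem 2.5] and extends work of Hu–Peng [10], Neufeld–Nutz [13] and Hollender [9]. It concerns solutions of growth $O(\langle x\rangle^p)$ with continuous initial values. Besides (a)–(d), it requires all of the following.

- **(M)** $|f_\alpha(t,x,r,q,w)-f_\alpha(t,y,r,q,w)|\le\omega_R(|x-y|(1+|q|))$ for $|x|,|y|\le R$.
- **(D)** $\gamma_\alpha$ is Lipschitz in $x$, and for $|z|\le1$ its Lipschitz constant is $m_\alpha$-integrable.
- **(J)** If $p<2$, then $|j_\alpha|\le C\langle x\rangle^{p/2}|z|$ for $|z|<1$, and $j_\alpha$ is $C|z|^{p/2}$-Lipschitz in $x$ for $|z|>1$. This excludes $j=xz$.
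- **(U$_0$)** $\sup_\alpha\int_{|z|\le\kappa}|z|^2dm_\alpha\to0$ as $\kappa\to0$.
- **(U$_\infty$)** $\sup_\alpha\int_{|z|>R}|z|^pdm_\alpha\to0$ as $R\to\infty$.

Conditions (M) and (D) come from [1, Theorem 3.5 and Remark 3.9]. For nonlinear Lévy processes, Denk–Kupper–Nendel [6] prove existence for every bounded family of Lévy triplets, but obtain uniqueness only under (U$_0$) and tightness.

Other recent results go in different directions, and they neither contain nor are contained in ours.

- The papers [5, 7] treat bounded solutions with state-dependent measures that admit suitable couplings.
- Wu–Zhang [17] allow non-Lipschitz drivers. They use one Lévy measure, an $x$-independent weight, and a modulus in $x$ that is uniform in the gradient.
- Hamadène–Shi–Wu [8] treat non-monotone semilinear systems with locally Lipschitz data and a modified notion of solution.

### New results

**Theorem 1.** *Assume (a)–(d). The supremum in (1) may be replaced by $\inf\sup$ or $\sup\inf$ over two indices. Let $u$ be an upper semicontinuous subsolution and $v$ a lower semicontinuous supersolution, both $O(\langle x\rangle^p)$.*

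1. *If (U$_\infty$) holds and $u(0,\cdot)\le v(0,\cdot)$, then $u\le v$ on $[0,T)\times\mathbb R^d$.*
2. *Do not assume (U$_\infty$). Suppose that $f_\alpha,\gamma_\alpha$ do not depend on $(t,x)$ and that $|f_\alpha(r,0,0)|\le C(1+|r|)$. The same conclusion holds if $u(0,\cdot)\le g\le v(0,\cdot)$, where*
$$|g(x)-g(y)|\le\langle x\rangle^p\,\omega(|x-y|/\langle x\rangle)\quad\text{for }|x-y|\le\langle x\rangle/8.$$
3. *In part 2, continuity of $g$ is not enough. Comparison can fail for a Bellman equation satisfying (M), (D), (J) and (U$_0$). An Isaacs equation can have a continuum of continuous solutions with the same initial value.*

Part 1 deletes (M), (D), (J), (U$_0$) and the continuity of the initial values from the result of [16].

Parts 1 and 2 are special cases of Theorem 2, a domination principle for $k$ functions with explicit hypotheses. That theorem also allows general growth classes, quadratic growth in $\sigma^TDu$, general dependence on $\Delta u$, and $(t,x)$-dependent drivers in part 2. Corollary 6 gives uniqueness for all bounded families of Lévy triplets.

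The proofs rest on the abstract Theorem 3, which takes the place of [16, Theorem 2.5] and uses no Young function. Its structure condition is formulated differently, and I claim no implication between the two abstract conditions. Every operator for which [16] verifies its condition is covered by Theorem 1.

Several ingredients are borrowed. Sup-convolution combined with the results of Jensen and Alexandrov is classical [4], and nonlocal versions appear in [2, 11]. A formulation through smooth test functions appears in [5]. Convex changes of unknown are standard for quadratic equations [3, 12]. Here such a change, taken close to the identity, produces a term $-\varepsilon(|\sigma^TDu|^2+\int|\Delta u|^2dm)$ that absorbs the whole $x$-dependence of the driver. For a probabilistic approach to semilinear equations without jumps, see [14].

## 2. The domination principles

### 2.1 Setting

Fix continuous $W,\rho:\mathbb R^d\to(0,\infty)$ and $c\ge1$ such that

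$$
W(y)/W(x),\ \rho(y)/\rho(x)\in[c^{-1},c]\qquad\text{if }|y-x|\le4\rho(x).
$$

Examples are $W=\langle x\rangle^p$ with $\rho=\langle x\rangle/8$, and $W=e^{p|x|}$ with $\rho=1$.

An *operator* is any real function $F(t,x,\phi)$ of $(t,x)\in(0,T)\times\mathbb R^d$ and of a smooth function $\phi=O(W)$ on $\mathbb R^d$. A *subsolution for $F$* is an upper semicontinuous $u=O(W)$ on $[0,T]\times\mathbb R^d$ such that

$$\partial_t\phi(t,x)\le F(t,x,\phi(t,\cdot))$$

whenever $\phi\in C^\infty(\mathbb R^{1+d})$, $\phi=O(W)$, $\phi\ge u$, $\phi(t,x)=u(t,x)$ and $0<t<T$. A function $v$ is a *supersolution* if $-v$ is a subsolution for $-F(t,x,-\phi)$. Sub- and supersolutions in the sense of [16] satisfy these definitions.

A *cluster* is a $k$-tuple of sequences $(y_1^n,\dots,y_k^n)$ in $\mathbb R^d$ with $|y_i^n-y_1^n|=o(\rho(y_1^n))$. We treat two cases together. In the **local mode**, clusters are also required to be bounded. In the **uniform mode** they are not.

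We say that *domination holds* for $F_1,\dots,F_k$ if any subsolutions $u_i$ for $F_i$ with

$$
\limsup_n\ \sum_iu_i(0,y_i^n)\big/W(y_1^n)\le0\quad\text{for every cluster}\tag{2}
$$

satisfy $\sum_iu_i\le0$ on $[0,T)\times\mathbb R^d$. In the local mode, (2) just says $\sum_iu_i(0,\cdot)\le0$, by upper semicontinuity. Positive coefficients in front of the $u_i$ can be absorbed into the operators.

### 2.2 The main theorem

Let $\Theta$ be a nonempty set. For each $\theta\in\Theta$ take a measure $m_\theta$ on a measurable space $Z=Z_0\sqcup Z_1$ and coefficients $b_\theta(t,x)$, $\sigma_\theta(t,x)$, $j_\theta(t,x,z)$, the last measurable in $z$. We usually omit $\theta$. Put

$$
\Delta\phi=\phi(x+j)-\phi(x),\qquad
\mathcal L\phi=b\cdot D\phi+\operatorname{tr}(\sigma\sigma^TD^2\phi)+\int(\Delta\phi-1_{Z_0}\,j\cdot D\phi)\,dm .
$$

Fix $\nu\in\{1,2\}$. Let $\|\cdot\|_{Z_0}$ be the norm of $L^2(Z_0,m)$, let $\|\cdot\|_{Z_1}$ be that of $L^\nu(Z_1,m)$, and let $\|\cdot\|$ be their sum. Consider

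$$
F_i(t,x,\phi)=\mathcal H_i\Big(\big(\mathcal L_\theta\phi+f_{i,\theta}(t,x,\phi(x),\sigma_\theta^TD\phi(x),\Delta_\theta\phi)\big)_{\theta\in\Theta}\Big).
$$

The maps $\mathcal H_i:\ell^\infty(\Theta)\to\mathbb R$ are assumed positively homogeneous, with

$$
\sum_i\mathcal H_i(g_i)\le\sup_\theta\sum_ig_{i,\theta}.\tag{3}
$$

The following hypotheses are uniform in $\theta$. In them, $|x-y|\le\rho(x)$ and

$$\mathfrak d=|t-s|+|x-y|/\rho(x),\qquad X=x+j(t,x,\cdot),\qquad Y=y+j(s,y,\cdot).$$

**(H1)** $|b|+|\sigma|+\|j\|_{Z_0}\le L\rho(x)$, and $|j|\le\rho(x)/c$ on $Z_0$. Moreover $m(Z_1)\le L$ and $\|W(X)\|_{Z_1}\le LW(x)$.

**(H2)** $|b(t,x)-b(s,y)|+|\sigma(t,x)-\sigma(s,y)|+\|j(t,x,\cdot)-j(s,y,\cdot)\|_{Z_0}\le L_*|x-y|+\rho(x)\omega(|t-s|)$.

**(H3)** For each $\eta>0$, $\ \|(W(X)+W(Y))1_{\{|X-Y|>\eta\rho(X)\}}\|_{Z_1}\le W(x)\,\omega_\eta(\mathfrak d)$.

**(H4)** (Local mode only.) $\|W(X)1_{\{|X|>R\}}\|_{Z_1}\to0$ as $R\to\infty$, uniformly in $t$ and for bounded $x$.

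Fix $\iota\in\{0,1\}$; the value $1$ permits quadratic growth. For every $K$ we require constants $L_K,\beta_K\ge1$ and a modulus $\omega_K$ such that the following hold whenever $|r|,|r_i|\le KW(x)$.

**(F1)** $|f_i(t,x,r,0,0)|\le\beta_KW(x)$, and
$$|f_i(t,x,r,q,U)-f_i(t,x,r,q',U')|\le L_K\Big(1+\iota\frac{|q|+|q'|}{W(x)}\Big)|q-q'|+L_K\|U-U'\|.$$

**(F2)** $|f_i(t,x,r,q,U)-f_i(s,y,r,q,U)|\le\omega_K(\mathfrak d)\,W(x)\big(1+(|q|+\|U\|)/W(x)\big)^2$.

**(F3)** If $\sum r_i\ge0$, $\sum q_i=0$ and $\sum U_i\le0$, then
$$\sum_if_i(t,x,r_i,q_i,U_i)\le L_K\sum_ir_i+\int\Big|\sum_iU_i\Big|\,dm.$$

In the local mode, $L_*$ and all moduli may depend on an upper bound for $|x|$. So may $\beta_K$ if $\iota=0$.

**Theorem 2.** *In either mode, domination holds under these hypotheses.*

To obtain comparison, take $k=2$ and let $\mathcal H_1$ be $\sup$, $\inf\sup$ or $\sup\inf$. Put $\mathcal H_2(g)=-\mathcal H_1(-g)$, $f_1=f$ and $f_2(r,q,U)=-f(-r,-q,-U)$. Then (3) holds, and (F3) becomes

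$$
f(t,x,r,q,U)-f(t,x,r',q,U')\le L_K(r-r')+\int(U'-U)\,dm\qquad(r\ge r',\ U\le U').\tag{4}
$$

This is a weak form of the usual monotonicity condition for BSDEs with jumps [15].

### 2.3 The abstract principle

Fix $K\ge1$, $M>0$, an increasing smooth diffeomorphism $\Phi$ of $\mathbb R$, and a function $\delta:(0,\infty)\to(0,1)$. A *contact sequence* consists of centres $a^n\in\mathbb R^d$, numbers $\lambda=\lambda_n\to\infty$, points $(t_i,x_i)\in(0,T)\times\mathbb R^d$, and functions $\phi_i\in C^\infty(\mathbb R^d)$. All of these depend on $n$, except that $a^n=a$ is constant in the local mode. With

$$
\rho_n=\rho(a^n),\quad W_n=W(a^n),\quad r_i=\frac{\phi_i(x_i)}{W_n},\quad
\psi_i(h)=\Phi\Big(\frac{\phi_i(x_i+\rho_nh)}{W_n}\Big)-\Phi(r_i),\quad p_i=D\psi_i(0),
$$

we require the following.

**(C1)** $|x_i-a^n|\le\rho_n$, $\ \sqrt\lambda\,|x_i-x_1|/\rho_n\to0$, and $|t_i-t_1|\le\delta(\lambda)$.

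**(C2)** $|\phi_i|\le KW$, $\ \sum r_i\ge0$, and $\limsup_n\sum_i\phi_i(y_i^n)/W(y_1^n)\le M$ for every cluster.

**(C3)** $|p_i|=O(\sqrt\lambda)$.

**(C4)** $|\sum p_i|\le M$, and for all $|h_i|\le1$,
$$\sum_i\big(\psi_i(h_i)-p_i\cdot h_i\big)\le M|h_1|^2+2\lambda\sum_i|h_i-h_1|^2 .$$

The conditions on the operators are these.

**(S)** For every $K\ge1$ there is $C_0>0$ with the following property. For each $M\in(0,K]$, and in the local mode for each $a$, one can choose $\delta$ and $\Phi$, with $|\Phi(r)-r|\le M/K$ on $[-K,K]$, so that every contact sequence satisfies
$$\limsup_n\ W_n^{-1}\sum_i\Phi'(r_i)F_i(t_i,x_i,\phi_i)\le C_0M .$$

**(B)** (Uniform mode only.) For every $K$ there is $C$ such that $F_i(t,x,\phi)\le CW(a)$ whenever $|x-a|\le\rho(a)$, $|\phi|\le KW$, and $\rho(a)|D\phi|+\rho(a)^2|D^2\phi|\le KW(a)$ on $\bar B(a,2\rho(a))$.

**Theorem 3.** *Assume (S), and in the uniform mode also (B). Then domination holds.*

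## 3. Proof of Theorem 3

Extend each $u_i$ to $\mathbb R^{1+d}$, constant in time for $t\le0$ and for $t\ge T$. Choose $K_0\ge1$ with $|u_i|\le K_0W$.

**Lemma 4.** *Let $0<\varepsilon\le1$.*

*(a) If $w$ is continuous on $\mathbb R^N$ and has a second-order Taylor expansion at $P$, there is a smooth $\varphi$ with $w\le\varphi\le w+\varepsilon\min(1,|\cdot-P|^2)$.*

*(b) There is a smooth $g$ with $u_i\le g\le u_i^{(\varepsilon)}+\varepsilon W$, where*
$$u_i^{(\varepsilon)}(s,y)=\max\{u_i(s',y'):|s'-s|\le\varepsilon,\ |y'-y|\le\varepsilon\rho(y)\}.$$

*Proof.* By a partition of unity, it suffices to satisfy the inequalities near each point. In (a), use near $P$ the Taylor polynomial plus $\frac\varepsilon2|\cdot-P|^2$, and near any other point a constant. In (b), use near $(s,y)$ the constant $u_i(s,y)+\frac\varepsilon2W(y)$. ∎

**Lemma 5** (Jensen; cf. [4, Lemma A.3]). *Let $G$ be semiconvex near a closed ball $B$, with a strict maximum over $B$ at the centre. For small $\varepsilon>0$, let $E$ be the set of points that maximise $G(z)+l\cdot z$ over $B$ for some $|l|\le\varepsilon$. Then $E$ has positive measure.*

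*Proof.* For small $\varepsilon$, $E$ lies in the concentric ball of a quarter of the radius. At $z\in E$, $G$ is differentiable, and
$$-C|h|^2\le G(z+h)-G(z)-DG(z)\cdot h\le0\qquad\text{if }z+h\in B.$$
For $z,z'\in E$, bound $G(z'+h)$ from above using $z$, and from below using $z'$ and then $z$. This gives
$$(DG(z')-DG(z))\cdot h\le C(|h|^2+|z-z'|^2).$$
Taking $|h|=|z-z'|$ shows that $DG$ is Lipschitz on $E$. Since $DG(E)$ contains a ball, $E$ is not null. ∎

Define
$$
m(t)=\sup\ \limsup_n\ \sum_iu_i(s_i^n,y_i^n)\big/W(y_1^n)\le ckK_0,
$$
where the supremum is over all clusters and all sequences $s_i^n\to t$. In the local mode, $m(t)=\sup_x\sum_iu_i(t,x)/W(x)$. We show that $m\le0$ on $[0,T)$.

### Step 0. The initial time

In the local mode, $m(0)\le0$ by (2). In the uniform mode, we claim that for $\eta\in(0,1)$ there is $B_\eta$ such that, for all $a$ and all $t\in[0,T)$,

$$
u_i(t,a)\le S+B_\eta tW(a),\qquad S:=\max_{|y-a|\le\eta\rho(a)}u_i(0,y).\tag{5}
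$$

On $[0,T)\times\bar B(a,3\rho(a))$ consider
$$
\varphi(s,y)=S+W(a)\Big(\frac{2cK_0|y-a|^2}{\eta^2\rho(a)^2}+B_\eta s+\frac{\varepsilon}{T-s}\Big).
$$
We have $\varphi>u_i$ if $s=0$ or $|y-a|\ge\eta\rho(a)$. Suppose that $u_i-\varphi$ has a positive maximum $e$, attained at $(t,x)$. Then $t>0$ and $|x-a|\le\rho(a)$.

Take $g$ from Lemma 4(b) with parameter $1$. Take a cutoff $\vartheta$, compactly supported in $(0,T)\times B(a,3\rho(a))$ and equal to $1$ near $\{t\}\times\bar B(a,2\rho(a))$. Then $\phi=\vartheta(\varphi+e)+(1-\vartheta)g$ is a test function at $(t,x)$.

Since $\varphi(t,x)+e=u_i(t,x)$, the function $\phi(t,\cdot)$ satisfies the bounds in (B) with a constant depending only on $\eta,c,K_0,d$. Hence $B_\eta W(a)\le\partial_t\phi(t,x)\le C_\eta W(a)$. This is impossible for $B_\eta=C_\eta+1$. Letting $\varepsilon\to0$ gives (5).

Given a cluster and $s_i^n\to0$, apply (5) at $a=y_i^n$, with $\eta_n\to0$ so slowly that $B_{\eta_n}s_i^n\to0$. The points realising $S$ form a cluster, so (2) gives $m(0)\le0$.

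### Step 1. Localisation

Set $K=40c^2kK_0$, take $C_0$ from (S), and put $\tau=1/(50cC_0)$. Let $t_0\in[0,T)$ satisfy $m(t_0)\le0$, and put $\hat T=\min(t_0+\tau,T)$. It suffices to prove $m\le0$ on $[t_0,\hat T)$, since we can then advance in steps of $\tau/2$.

Suppose instead that $\bar m=\sup_{[t_0,\hat T)}m>0$. Choose $t^*\in[t_0,\hat T)$, a cluster and $s_i^n\to t^*$ with
$$\lim_n\sum_iu_i(s_i^n,y_i^n)/W(y_1^n)>7\bar m/8.$$
In the local mode take these sequences constant. Put $a^n=y_1^n$ and $M=5c\bar m\le K$, and take $\Phi,\delta$ from (S). Then $|\Phi(r)-r|\le\bar m/(8k)$ for $|r|\le K$.

Let $\bar B_r$ be the closed ball of radius $r$ about $0$, and let $Q=[-1,T+1]\times\bar B_4$. Define
$$
v_i(s,\zeta)=\Phi\big(u_i(s,a^n+\rho_n\zeta)/W_n\big)\qquad\text{on }Q,
$$
so that $|v_i|\le K+1$. Define also
$$
\chi(t,\xi)=\frac{\bar m(t-t_0)}{8\tau}+\frac{\bar m(\hat T-t^*)}{8(\hat T-t)}+2c\bar m|\xi|^2 .
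$$

Choose $\kappa_\ell\ge\delta(2^\ell)^{-2}$ with $\kappa_{\ell+1}\ge2\kappa_\ell$. For $(t,\xi_1,\dots,\xi_k)\in\mathcal D=[t_0,\hat T)\times\bar B_3^{\,k}$ and $(t_i,\zeta_i)\in Q$, put
$$
P_\ell=\sum_i\big(\kappa_\ell|t_i-t|^2+2^\ell|\zeta_i-\xi_i|^2+2^\ell|\xi_i-\xi_1|^2\big),\qquad
\Xi_{n,\ell}=\sum_iv_i(t_i,\zeta_i)-P_\ell-\chi(t,\xi_1).
$$

The maxima $N_{n,\ell}=\max\Xi_{n,\ell}$ exist, are uniformly bounded above, and are nonincreasing in $\ell$. Evaluating at $t=t^*$, $\xi_i=0$, $t_i=s_i^n$, $\zeta_i=(y_i^n-a^n)/\rho_n$ gives
$$\liminf_nN_{n,\ell}\ge\tfrac78\bar m-\tfrac18\bar m-\tfrac14\bar m=\tfrac12\bar m.$$
Along a diagonal subsequence, $\lim_nN_{n,\ell}$ exists for each $\ell$. These limits decrease to some $N\ge\bar m/2$. After passing to a further subsequence and relabelling, $N_{n,n}\to N$ and $N_{n,n-1}\to N$. Write $\lambda=2^n$ and $\kappa=\kappa_n$.

Consider any sequence of points with $\Xi_{n,n}\ge N_{n,n}-o(1)$, and put $x_i=a^n+\rho_n\zeta_i$. Since $\Xi_{n,n-1}\ge\Xi_{n,n}+P_n/2$,
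$$P_n\to0.\tag{6}$$
Thus $(x_i)$ is a cluster. As $\chi$ stays bounded, every limit point $\bar t$ of $t$ lies in $[t_0,\hat T)$. Along a subsequence with $t\to\bar t$,
$$
\tfrac38\bar m+2c\bar m|\xi_1|^2-o(1)\le W_n^{-1}\sum_iu_i(t_i,x_i)\le c\,m(\bar t)^++o(1).\tag{7}
$$
It follows that $m(\bar t)>0$, so $\bar t>t_0$, and that $\limsup|\xi_1|^2\le1/2$. Therefore, for large $n$,
$$t,t_i\in(t_0,\hat T),\qquad|\xi_i|,|\zeta_i|<1.\tag{8}$$

### Step 2. A point of twice differentiability

The functions
$$w_i(t,\xi)=\max_{(s,\zeta)\in Q}\big\{v_i(s,\zeta)-\kappa|s-t|^2-\lambda|\zeta-\xi|^2\big\}$$
are semiconvex on $\mathbb R^{1+d}$. By (8), for large $n$ the function
$$G=\sum_iw_i(t,\xi_i)-\lambda\sum_i|\xi_i-\xi_1|^2-\chi(t,\xi_1)$$
attains its maximum $N_{n,n}$ over $\mathcal D$ at an interior point $\hat z$.

Apply Lemma 5 to $G-\frac1n|\cdot-\hat z|^2$ on a small ball about $\hat z$. Since $\mathcal D$ is bounded, maxima of sufficiently small linear perturbations over that ball are maxima over $\mathcal D$. By Alexandrov's theorem, each $w_i$ has a second-order Taylor expansion almost everywhere. Using Fubini's theorem, we find $|l|\le1/n$ and $z=(t,\xi_1,\dots,\xi_k)$ such that

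- $z$ maximises $G(z')-\frac1n|z'-\hat z|^2+l\cdot z'$ over $z'\in\mathcal D$;
- each $w_i$ has a second-order Taylor expansion at $(t,\xi_i)$.

Let $(t_i,\zeta_i)$ realise $w_i(t,\xi_i)$. These points satisfy $\Xi_{n,n}\ge N_{n,n}-o(1)$, so (6)–(8) apply to them. Pass to a subsequence along which $t\to\bar t$.

Put $p_i=D_\xi w_i(t,\xi_i)=2\lambda(\zeta_i-\xi_i)$. Maximality gives
$$
\sum_i\partial_tw_i(t,\xi_i)\ge\frac{\bar m}{8\tau}-o(1),\qquad\sum_ip_i=4c\bar m\,\xi_1+o(1).\tag{9}
$$
For fixed $t$, all terms other than the $w_i$ are polynomials of degree at most two. Hence, for $|h_i|\le1$,
$$
\sum_i\big(w_i(t,\xi_i+h_i)-w_i(t,\xi_i)-p_i\cdot h_i\big)\le2c\bar m|h_1|^2+\lambda\sum_i|h_i-h_1|^2+\frac1n\sum_i|h_i|^2.\tag{10}
$$

### Step 3. Global test functions

The function
$$\tilde w_i(s,\zeta)=w_i(s-t_i+t,\ \zeta-\zeta_i+\xi_i)+\kappa|t_i-t|^2+\lambda|\zeta_i-\xi_i|^2$$
dominates $v_i$ on $Q$, with equality at $(t_i,\zeta_i)$. Let $\varphi_i$ be given by Lemma 4(a) for $\tilde w_i$ at this point, and $g_i$ by Lemma 4(b), both with $\varepsilon=1/n$.

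Fix a cutoff $\vartheta(s,\zeta)$ equal to $1$ on $[0,T]\times\bar B_2$ and supported in $[-\frac12,T+\frac12]\times\bar B_3$. With $y=a^n+\rho_n\zeta$, set
$$
\phi_i(s,y)=\vartheta\,W_n\Phi^{-1}(\varphi_i(s,\zeta))+(1-\vartheta)\,g_i(s,y).
$$
Then $\phi_i\ge u_i$, with equality at $(t_i,x_i)$.

At any point of $Q$, the maximiser in the definition of $w_i$ has penalty at most $2K+2$. It therefore lies at distance $o(1)$ from that point. By (6), uniformly on the support of $\vartheta$, we get $\varphi_i(s,\zeta)\le v_i(s',\zeta')+o(1)$ for some $(s',\zeta')\in Q$ at distance $o(1)$ from $(s,\zeta)$.

Since $\Phi^{-1}$ is locally uniformly continuous, there are $\varepsilon_n\to0$ such that every $(s,y)$ admits $(s',y')$ with
$$
|s'-s|\le\varepsilon_n,\quad|y'-y|\le\varepsilon_n\rho(y),\quad\phi_i(s,y)\le u_i(s',y')+\varepsilon_nW(y).\tag{11}
$$

We check that the functions $\phi_i(t_i,\cdot)$ form a contact sequence for large $n$.

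- (C1) follows from (6), (8) and the choice of $\kappa_n$.
- For (C2), (11) gives $|\phi_i|\le(cK_0+1)W\le KW$, and (7) gives $\sum r_i\ge0$. If $(y_i)$ is a cluster, so is the family $(y_i')$ from (11). Thus the limit superior in (C2) is at most $c\,m(\bar t)\le M$.
- For $|h|\le1$, the quantity $\psi_i(h)-w_i(t,\xi_i+h)+w_i(t,\xi_i)$ lies in $[0,|h|^2/n]$. Hence $D\psi_i(0)=p_i$, and (C3) follows from (6).
- (C4) follows from (9), (10) and $|h_i|^2\le2|h_1|^2+2|h_i-h_1|^2$.

The subsolution property at $(t_i,x_i)$ reads
$$\partial_tw_i(t,\xi_i)\le W_n^{-1}\Phi'(r_i)F_i(t_i,x_i,\phi_i(t_i,\cdot)).$$
Summing over $i$ and using (9) and (S), we obtain $\bar m/(8\tau)\le5cC_0\bar m$. This contradicts the choice of $\tau$. ∎

## 4. Proof of Theorem 2

By Taylor's formula, (H1) and (F1), the argument of $\mathcal H_i$ is bounded in $\theta$, so $F_i$ is well defined. By (3), $\mathcal H_i(g)\le\sup_\theta g_\theta$, so the same estimate gives (B) in the uniform mode. It remains to verify (S).

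Fix $K$ and $M\le K$. Put $L'=cL_{c^2K}$ and $\beta=\beta_{c^2K}$. In the local mode, take all local constants and moduli for a bounded set containing $\bar B(a,\rho(a))$. Choose
$$
A=8L',\qquad\varepsilon=\frac{M}{\beta KAe^{cAK}},\qquad\Phi(r)=r+\varepsilon e^{Ar}.
$$
Then $|\Phi(r)-r|\le M/K$ on $[-K,K]$, and $1\le\Phi'\le2$ on $[-cK,cK]$. Choose $\delta(\lambda)\le1/\lambda$ with $\omega(\delta(\lambda))\le1/\lambda$, where $\omega$ is the modulus in (H2).

Take a contact sequence and $\theta\in\Theta$. Below, $C$ depends only on $K,c,k,L,L'$ and the dimensions. Every $o(1)$ is uniform in $\theta$.

Let $b_i,\sigma_i,e_i$ be the values of $b,\sigma,j$ at $(t_i,x_i)$, divided by $\rho_n$. Set
$$
X_i=x_i+\rho_ne_i,\quad q_i=\frac{\rho_n\sigma_i^TD\phi_i(x_i)}{W_n},\quad U_i=\frac{\phi_i(X_i)-\phi_i(x_i)}{W_n},\quad \mu_i=\Phi'(r_i),\quad N_i=1+|q_i|+\|U_i\|.
$$
Note that $\mu_iq_i=\sigma_i^Tp_i$. From (H1), (H2), (C1) and (C2),
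$$
\begin{gathered}
|b_i|+|\sigma_i|+\|e_i\|_{Z_0}+\|U_i\|_{Z_1}\le C,\\
\sqrt\lambda\,\big(|b_i-b_1|+|\sigma_i-\sigma_1|+\|e_i-e_1\|_{Z_0}\big)=o(1).
\end{gathered}\tag{12}
$$
Moreover $|r_i|\le cK$, and on $Z_0$ we have $|e_i|\le1$ and $|r_i+U_i|\le cK$.

Let $\Gamma_i$ be $W_n^{-1}$ times the $\theta$-component of the argument of $\mathcal H_i$ in $F_i(t_i,x_i,\phi_i)$. By homogeneity and (3), it suffices to prove
$$\sum_i\mu_i\Gamma_i\le C_0M+o(1).\tag{13}$$

### Step 1. The change of unknown absorbs the dependence on $(t,x)$

Define $\tilde U_i=\psi_i(e_i)=\Phi(r_i+U_i)-\Phi(r_i)$ on $Z_0$, and $\tilde U_i=U_i$ on $Z_1$. Then $|\tilde U_i-U_i|\le C\varepsilon|U_i|$, and $\tilde U_i-\mu_iU_i\ge\varepsilon U_i^2/C$ on $Z_0$. Put
$$
\Lambda_i=b_i\cdot p_i+\operatorname{tr}\big(\sigma_i\sigma_i^TD^2\psi_i(0)\big)+\int(\tilde U_i-1_{Z_0}\,p_i\cdot e_i)\,dm .
$$
Since $\Phi''(r_i)=A(\mu_i-1)$ and $\varepsilon/C\le\mu_i-1\le C\varepsilon$, the chain rule gives
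$$
\mu_iW_n^{-1}\mathcal L\phi_i\le\Lambda_i-A(\mu_i-1)|q_i|^2-\frac\varepsilon C\|U_i\|_{Z_0}^2+C\varepsilon.\tag{14}
$$

Freeze all drivers at $(t_1,x_1)$ by setting
$$\hat f_i(q,U)=W_n^{-1}f_i(t_1,x_1,W_nr_i,W_nq,W_nU).$$
By (F2), the driver term in $\Gamma_i$ equals $\hat f_i(q_i,U_i)+o(1)N_i^2$. By (F1),
$$|\hat f_i(q_i,U_i)|\le c\beta+L'(1+|q_i|)|q_i|+L'\|U_i\|$$
and
$$|\hat f_i(q_i,U_i)-\hat f_i(\mu_iq_i,\tilde U_i)|\le L'(1+3|q_i|)(\mu_i-1)|q_i|+C\varepsilon\|U_i\|.$$
Hence
$$
\mu_i\hat f_i(q_i,U_i)\le\hat f_i(\mu_iq_i,\tilde U_i)+4L'(\mu_i-1)|q_i|^2+C\varepsilon(\beta+N_i).
$$
Add this to (14), and recall that $A=8L'$ and $\|U_i\|_{Z_1}\le C$. We obtain
$$
\mu_i\Gamma_i\le\Lambda_i+\hat f_i(\mu_iq_i,\tilde U_i)-\Big(\frac\varepsilon C-o(1)\Big)N_i^2+C\varepsilon(\beta+N_i).
$$
Here $\varepsilon$ does not depend on $n$, and $\varepsilon\beta\le M$. So for large $n$, Young's inequality gives
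$$
\mu_i\Gamma_i\le\Lambda_i+\hat f_i(\mu_iq_i,\tilde U_i)-\frac\varepsilon CN_i^2+CM.\tag{15}
$$

### Step 2. Local terms

Put $\tilde q=\sum\mu_iq_i=\sum\sigma_i^Tp_i$ and $\Pi=\sum p_i\cdot e_i$. Write $b_i=b_1+(b_i-b_1)$, and likewise for $\sigma_i$ and $e_i$. By (12), (C3) and $|\sum p_i|\le M$,
$$
\Big|\sum_ib_i\cdot p_i\Big|+|\tilde q|+\|\Pi\|_{Z_0}\le CM+o(1).\tag{16}
$$
In (C4), take $h_i=s\sigma_i\mathbf e$, divide by $s^2$, let $s\to0$, and sum over an orthonormal basis of vectors $\mathbf e$. By (12),
$$
\sum_i\operatorname{tr}\big(\sigma_i\sigma_i^TD^2\psi_i(0)\big)\le CM+o(1).\tag{17}
$$
Applying (C2) to the cluster $(x_i)$ gives $0\le\sum r_i\le CM+o(1)$.

### Step 3. Jumps

Put $\tilde U=\sum\tilde U_i$. Define $V=\max(\tilde U,\Pi)$ on $Z_0$ and $V=\tilde U^+$ on $Z_1$. We claim that
$$
\|V\|+\int(V-1_{Z_0}\Pi)\,dm\le CM+o(1).\tag{18}
$$

On $Z_0$, (C4) gives
$$0\le V-\Pi\le J:=M|e_1|^2+2\lambda\sum_i|e_i-e_1|^2 .$$
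Since $|\tilde U|\le C$ there, we also have
$$|V|\le|\Pi|+\min(C,J)\le|\Pi|+M|e_1|+C\sqrt\lambda\sum_i|e_i-e_1|.$$
The $Z_0$ part of (18) now follows from (12) and (16).

For $Z_1$, fix $R<\infty$ in the local mode, and put $R=\infty$ in the uniform mode. There is $\eta\in(0,1]$ such that, for large $n$,
$$\sum_i\phi_i(y_i)\le2MW(y_1)\qquad\text{whenever }|y_1|\le R,\ |y_i-y_1|\le\eta\rho(y_1).$$
Otherwise a diagonal choice of points would give a cluster violating (C2).

Let $E_i=\{|X_i-X_1|>\eta\rho(X_1)\}$. We have $\sum r_i\ge0$ and $|\phi_i|\le KW$, and $W(X_i)\le cW(X_1)$ off $E_i$. Therefore, on $Z_1$,
$$
W_nV\le2MW(X_1)+CW(X_1)1_{\{|X_1|>R\}}+C\sum_i\big(W(X_1)+W(X_i)\big)1_{E_i}.
$$
Use (H1) and (H3) as $n\to\infty$, and in the local mode use (H4) as $R\to\infty$. This gives $\|V\|_{Z_1}\le CM+o(1)$. Since $m(Z_1)\le L$, (18) follows.

### Step 4. Conclusion

In $\hat f_1$, replace $(\mu_1q_1,\tilde U_1)$ by $(\mu_1q_1-\tilde q,\ \tilde U_1-V)$. The gradient arguments then sum to $0$. The jump arguments sum to $\tilde U-V\le0$, which is integrable because each $\psi_i$ is smooth. By (F1) and (F3),
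$$
\sum_i\hat f_i(\mu_iq_i,\tilde U_i)\le L'\sum_ir_i+\int(V-\tilde U)\,dm+C(1+\iota N_1)|\tilde q|+L'\|V\| .
$$
On adding $\sum\Lambda_i$, the integrals combine to $\int(V-1_{Z_0}\Pi)\,dm$. Thus (15)–(18) give
$$
\sum_i\mu_i\Gamma_i\le(CM+o(1))(1+\iota N_1)-\frac\varepsilon CN_1^2\le CM+\iota\frac{CM^2}{\varepsilon}+o(1)\le C(1+\iota\beta)M+o(1).
$$
When $\iota=1$, $\beta$ does not depend on $a$. So (13) holds with $C_0$ independent of $M$ and $a$, and Theorem 3 applies. ∎

## 5. Consequences

### Proof of Theorem 1, parts 1 and 2

Take $W=\langle x\rangle^p$, $\rho=\langle x\rangle/8$, $c=2^p$, $\nu=1$ and $\iota=0$. Let $Z_0=\{|z|\le\kappa\}$, with $\kappa\le1$ so small that $|j|\le\rho/c$ there. Move the compensator $\int_{Z_1}j\,dm$ into the drift.

By (a), $\int_{Z_1}(1+|z|+|z|^p)\,dm\le C$. By (b), $\langle X\rangle\le C|z|\langle x\rangle$ on $Z_1$. This gives (H1) and (H2), and it gives (H4) under (U$_\infty$).

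For (H3), note that $|X-Y|\le C|z|\langle x\rangle(\mathfrak d+\omega(\mathfrak d))$ on $Z_1$. Where $|X-Y|>\eta\rho(X)$, we have $\langle X\rangle+\langle Y\rangle\le C_\eta|X-Y|$. On that set, therefore,
$$W(X)+W(Y)\le C_\eta|z|^p\,W(x)\,(\mathfrak d+\omega(\mathfrak d))^p.$$
So (H3) holds in both modes, using only the moment bound (a).

Now consider the driver $f_\alpha(t,x,r,q,\int\gamma_\alpha U\,dm_\alpha)$. Since
$$\Big|\int\gamma U\,dm\Big|\le(\|\gamma\|_{L^2}+\|\gamma\|_{L^\infty})\|U\|,$$
assumption (c) gives (4) and the local form of (F1).

For bounded $x$ and $r$, the difference in (F2) is at most $C(1+|q|+\|U\|)$. By (d), it tends to $0$ with $\mathfrak d$, uniformly on bounded sets of $(q,U)$. Its quotient by $(1+|q|+\|U\|)^2$ therefore tends to $0$ uniformly, which is the local form of (F2). Theorem 2 in the local mode proves part 1.

In part 2, (F1) holds uniformly and (F2) is trivial. For every cluster,
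$$u(0,y_1^n)-v(0,y_2^n)\le g(y_1^n)-g(y_2^n)=o(W(y_1^n)),$$
which is (2). Theorem 2 in the uniform mode applies. ∎

With $c=2$, the same proof covers $0<p<1$ when only the jumps with $|z|\le1$ are compensated.

### Translation-invariant operators

Let $C_b^\infty$ be the space of smooth functions with all derivatives bounded, including that of order zero.

**Corollary 6.** *Let $\mathcal G:C_b^\infty(\mathbb R^d)\to\mathbb R$ be Lipschitz for the $C_b^2$ norm. Assume that $\mathcal G(\phi)\le\mathcal G(\psi)$ whenever $\phi\le\psi$ and $\phi(0)=\psi(0)$. Let $u$ and $v$ be a bounded subsolution and a bounded supersolution of*
$$\partial_tu=\mathcal G(u(t,x+\cdot)),$$
*with test functions in $C_b^\infty$. If $u(0,\cdot)\le g\le v(0,\cdot)$ with $g$ uniformly continuous, then $u\le v$ on $[0,T)\times\mathbb R^d$.*

*Proof.* Use the uniform mode with $W=\rho=1$. In Lemma 4(b) we may take a mollification of $u_i^{(\varepsilon/2)}$ at scale $\varepsilon/2$. Then every test function in Section 3 lies in $C_b^\infty$, so Theorem 3 holds for this class.

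Suppose that $\psi\le M$, that $|\psi(0)|,|D\psi(0)|\le M$, and that
$$\psi(h)\le\pi(h):=\psi(0)+D\psi(0)\cdot h+M|h|^2\qquad\text{for }|h|\le1.$$
Fix a cutoff $\vartheta$ supported in the unit ball, with $\vartheta(0)=1$. The function $\vartheta\pi+(1-\vartheta)M$ dominates $\psi$, agrees with it at $0$, and has $C_b^2$ norm at most $CM$. Hence, for every $\phi$,
$$\mathcal G(\phi+\psi)\le\mathcal G(\phi)+CM .$$

Taking $\phi=0$ gives (B), and the same argument applies to $-\mathcal G(-\,\cdot)$. For (S), take $\Phi=\mathrm{id}$, $\phi=-\phi_2(x_2+\cdot)$ and $\psi=\phi_1(x_1+\cdot)+\phi_2(x_2+\cdot)$. By (C1), (C2) and (C4), $\psi$ satisfies the bounds above for large $n$, with $2M$ in place of $M$. ∎

Corollary 6 applies to the supremum of the generators of any family of Lévy triplets $(b,\Sigma,m)$ with
$$\sup\Big(|b|+|\Sigma|+\int1\wedge|z|^2\,dm\Big)<\infty .$$
Under exactly this condition, [6, Theorem 2.5 and Example 3.2] constructs a viscosity solution for every bounded uniformly continuous initial value. That solution is therefore the only bounded one. Neither of the two additional hypotheses in [6, Remark 2.7] is needed.

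## 6. Proof of Theorem 1, part 3

Let $d=1$. For integers $n\ge2$, let $m_n$ be a point mass of weight $n^{-p}$ at $n$, and take $j=z$, $b_n=n^{1-p}$ and $\sigma=f=\gamma=0$. The linear operators in (1) are then
$$\mathcal L_n\phi(x)=n^{-p}\big(\phi(x+n)-\phi(x)\big).$$
Conditions (a)–(d), (M), (D), (J) and (U$_0$) all hold. If $\phi$ touches $u$ from above, then $\mathcal L_n\phi\ge\mathcal L_nu$ at the contact point. The reverse inequality holds for contact from below.

**Failure of comparison for $\partial_tu=\sup_n\mathcal L_nu$.** Put
$$
g(x)=\langle x\rangle^p\min\big(1,\langle x\rangle\operatorname{dist}(x,\mathbb Z)\big),\qquad u=g+t,\qquad v=g+(e^{2^pt}-1)\langle x\rangle^p1_{\{x\notin\mathbb Z\}} .
$$

At an integer $x$, we have $g(x)=0$ and $g(x+h)\ge|h|$ for small $h$. So no test function touches $u$ from above there. At any other point, $\mathcal L_nu\to1=\partial_tu$. Thus $u$ is a subsolution.

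The function $v$ is lower semicontinuous. At integers, $\mathcal L_nv=0=\partial_tv$. Elsewhere,
$$\mathcal L_nv\le n^{-p}e^{2^pt}\langle x+n\rangle^p\le2^pe^{2^pt}\langle x\rangle^p=\partial_tv .$$
Thus $v$ is a supersolution. Both functions have the continuous initial value $g$, yet $u(t,0)=t>0=v(t,0)$ for $t>0$.

**Non-uniqueness for $\partial_tu=\sup_{k\ge1}\inf_{l\ge1}\mathcal L_{k+l}u$.** The right-hand side equals $\liminf_n\mathcal L_nu$. Let $w$ be continuous, $1$-periodic and nowhere differentiable. Define
$$
E_n^\pm=\big\{x:\ \exists\,q\in[-n,n]\ \ \forall h\in\mathbb R,\quad\pm\big(w(x+h)-w(x)-qh\big)\le nh^2\big\}.
$$
These sets are closed and $1$-periodic. For all $n$ and $l$, $E_n^+\cap E_l^-=\emptyset$, because $w$ would be differentiable at a common point.

The locally finite unions $S^\pm=\bigcup_n\big(E_n^\pm\cap[n,\infty)\big)$ are therefore closed and disjoint. Choose a smooth $s:\mathbb R\to[0,1]$ equal to $1$ on $S^+$ and to $0$ on $S^-$. For $\vartheta\in[0,1]$, put
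$$u_\vartheta(t,x)=w(x)+s(x)\langle x\rangle^p+\vartheta t .$$

Suppose that a test function touches $u_\vartheta$ from above at $(t,x)$. Then a smooth function touches the bounded function $w$ from above at $x$, so $x\in E_l^+$ for some $l$. Hence $s(x+n)=1$ for large $n$, and $\mathcal L_nu_\vartheta\to1\ge\vartheta$ at $(t,x)$. Contact from below gives in the same way $\mathcal L_nu_\vartheta\to0\le\vartheta$.

So every $u_\vartheta$ is a continuous viscosity solution of growth $O(\langle x\rangle^p)$, and all of them have the same initial value. ∎
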